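\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}

\title{A short proof that the Johnson-Lindenstrauss lemma\\ almost characterizes Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Johnson and Naor proved that if a Banach space admits linear dimension reduction as in the Johnson-Lindenstrauss lemma, then its $n$-dimensional subspaces have Euclidean distortion $2^{2^{O(\log^* n)}}$. We deduce this in a few lines from Helly's theorem, with the better bound $2^{O(\log^* n)}$. We also give an elementary proof of their companion theorem, that some space admitting such dimension reduction has $n$-dimensional subspaces of Euclidean distortion $2^{\Omega(\alpha(n))}$, where $\alpha$ is the inverse Ackermann function. That proof uses nothing from the structure theory of Tsirelson's space.
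\end{abstract}

\section{Introduction}

The Johnson-Lindenstrauss (J-L) lemma~\cite{JL84} provides a universal constant $C_0$ with the following property. If $V$ is a set of at most $N$ vectors in a Hilbert space $H$, where $N\ge 2$, and $m\ge C_0\log N$ is an integer, then there is a linear map $J:H\to\ell_2^m$ such that
\begin{equation}\label{eq:JL}
\|v\|_H\le \|Jv\|_2\le 2\|v\|_H\qquad\text{for all } v\in V.
\end{equation}
One can ask for the same kind of compression in any real Banach space $X$. Given $K>0$ and $D\ge 1$, we say that $X$ \emph{satisfies the J-L lemma with constants $K,D$} if, whenever $n\in\N=\{1,2,\ldots\}$ and $x_1,\ldots,x_n\in X$, one can find a subspace $F\subseteq X$ with $\dim F\le K\log n$ and a linear map $S:X\to F$ such that
\[
\|x_i-x_j\|\le\|Sx_i-Sx_j\|\le D\|x_i-x_j\|\qquad\text{for all } i,j.
\]
This property fails for $L_1$, by work of Charikar and Sahai~\cite{CS02}, and for every $L_p$ with $p\ne2$, by work of Lee, Mendel and Naor~\cite{LMN05}. Johnson and Naor~\cite{JN10} showed that it forces $X$ to be extremely close to Hilbert space, yet does not force $X$ to be isomorphic to one. This note gives short proofs of both of their theorems.

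For a finite dimensional normed space $E$, the Euclidean distortion $c_2(E)$ is the least $\lambda\ge 1$ for which some linear map $R:E\to\ell_2$ satisfies $\|x\|\le\|Rx\|_2\le\lambda\|x\|$ on $E$. The minimum exists by compactness. Put $a_1=1$ and $a_{i+1}=e^{a_i}$, and let $\log^*k$ be the least integer $j\ge0$ with $k\le a_{j+1}$.

\begin{thm}\label{thm:upper}
For every $K>0$ there is $C=C(K)\ge1$ such that, if $X$ satisfies the J-L lemma with constants $K,D$, then every $k$-dimensional subspace $E\subseteq X$ obeys
\begin{equation}\label{eq:main}
c_2(E)\le C\cdot D^{\log^*k}.
\end{equation}
\end{thm}

Since $\log^*k\ge1$ for $k\ge2$, and $c_2(E)=1$ for $k=1$, it follows that $c_2(E)\le 2^{c\log^*k}$ with $c=c(K,D)$. This improves by one exponential the bound $2^{2^{c\log^*k}}$ of~\cite[Theorem 1.1]{JN10}, under the same hypothesis. We are not aware of an earlier improvement of that bound.

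The idea of a recursion that passes from dimension $k$ to dimension $O(\log k)$ is due to Johnson and Naor. They obtain their recursion by applying the hypothesis to random Walsh sums, built from extremal vectors for the type $2$ and cotype $2$ constants. They then multiply the two resulting estimates using Kwapie\'n's theorem, which squares the bound at each step. We apply the hypothesis instead to $O(k^2)$ arbitrary vectors of $E$, and let Helly's theorem pass from these to all of $E$. Type, cotype, Fourier expansions and randomness are no longer needed, and the square disappears.

The fact that $O(k^2)$ vectors determine $c_2(E)$, which is Lemma~\ref{lem:helly} below, is not new. It also follows from Ader's description of distance ellipsoids~\cite{Ader38}, in the form given by Grundbacher and Kobos~\cite[Theorem 1.2]{GK24}. It is a relative of the Carath\'eodory argument of Figiel, Lindenstrauss and Milman~\cite[Lemma 6.1]{FLM77} that is used in~\cite{JN10}, and our way of proving it is classical in approximation theory~\cite{RS50}. The new observation is that this fact alone yields the recursion.

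\medskip

The second theorem of Johnson and Naor~\cite[Theorem 1.2]{JN10} says that the right-hand side of~\eqref{eq:main} cannot be replaced by a quantity independent of $k$.

\begin{thm}\label{thm:lower}
There is a Banach space $X$ that satisfies the J-L lemma with universal constants and contains, for every $n\in\N$, an $n$-dimensional subspace $F_n$ with
\begin{equation}\label{eq:lower}
c_2(F_n)\ge 2^{\alpha(n)/25}.
\end{equation}
\end{thm}

Here $\alpha$ is the inverse Ackermann function, whose definition is recalled in Section~\ref{sec:lower}. The example in~\cite{JN10} is the $2$-convexified Tsirelson space, and its analysis rests on theorems of Johnson~\cite{J80}, Casazza, Johnson and Tzafriri~\cite{CJT84}, Casazza and Odell~\cite{CO83}, and Bellenot~\cite{Bell84}. We use a different space, for which~\eqref{eq:JL} is the only outside result needed.

Let $\A_0$ consist of the subsets of $\N$ with at most one element, and put
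\begin{equation}\label{eq:families}
\A_{k+1}=\bigl\{A_1\cup\cdots\cup A_{2^p}:\ p\in\N,\ A_1,\ldots,A_{2^p}\in\A_k,\ A_1,\ldots,A_{2^p}\subseteq[p,\infty)\bigr\}.
\end{equation}
The sets $A_j$ may overlap or be empty. Each $\A_k$ is a family of finite sets that is closed under taking subsets, and the choice $p=1$ shows that $\A_k\subseteq\A_{k+1}$. Write $P_Ax$ for the sequence that agrees with $x$ on $A$ and vanishes elsewhere. Our space $X$ consists of the real sequences $x$ for which
\begin{equation}\label{eq:norm}
\|x\|^2=\sum_{k=0}^\infty 2^{-k}|x|_k^2<\infty,\qquad\text{where}\quad |x|_k=\sup_{A\in\A_k}\|P_Ax\|_2.
\end{equation}
This norm is complete, because it dominates the supremum norm and is lower semicontinuous under coordinatewise convergence.

The space $X$ is a variant of Edgington's weak Hilbert space~\cite{Edg91} (see also~\cite{ACK98}), whose norm has the form~\eqref{eq:norm} with the Schreier families of~\cite{AA92} in place of $\A_k$. Admitting many sets, in no particular order, in~\eqref{eq:families} is an idea from Johnson's modified Tsirelson space~\cite{J76}. The splitting of a vector into a low dimensional part and a Euclidean part follows~\cite{J80,JN10}. The measures in Lemma~\ref{lem:measure} are a version of the repeated averages of~\cite{AMT98}, and the link between such spaces and the Ackermann hierarchy goes back to~\cite{Bell84}.

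\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Helly's theorem (see~\cite{DGK63}) states that finitely many convex subsets of $\R^d$ have a common point if every $d+1$ or fewer of them do. We apply it to sets of quadratic forms.

\begin{lem}\label{lem:helly}
Let $E$ be a normed space of dimension $k\ge1$, let $\lambda\ge1$, and put $N=k(k+1)/2+1$. Suppose that for all $x_1,\ldots,x_N\in E$ there is a quadratic form $q$ on $E$ with $\|x_i\|^2\le q(x_i)\le\lambda^2\|x_i\|^2$ for every $i$. Then $c_2(E)\le\lambda$.
\end{lem}

\begin{proof}
The quadratic forms on $E$ make up a vector space of dimension $N-1$. In this space consider the closed convex sets
\[
Q_x=\bigl\{q:\ \|x\|^2\le q(x)\le\lambda^2\|x\|^2\bigr\},\qquad x\in E.
\]
Any $N$ of them intersect, so by Helly's theorem any finitely many do. If $b_1,\ldots,b_k$ is a basis of $E$, then the values $q(b_i+b_j)$, $i\le j$, are linear coordinates for $q$, so $\bigcap_{i\le j}Q_{b_i+b_j}$ is compact. Hence some $q$ lies in every $Q_x$. This form is positive definite, and $\sqrt q$ is a Euclidean norm lying between $\|\cdot\|$ and $\lambda\|\cdot\|$.
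\end{proof}

Now let $X$ satisfy the J-L lemma with constants $K,D$. For $t\ge0$ let $\Delta(t)$ be the supremum of $c_2(F)$ over all subspaces $F\subseteq X$ with $\dim F\le t$. John's theorem~\cite{John48} gives $\Delta(t)\le\sqrt t$ for $t\ge1$.

Fix a subspace $E\subseteq X$ of dimension $k$, where $1\le k\le t$, and take any $x_1,\ldots,x_N\in E$, with $N$ as in the lemma. Apply the hypothesis to the $N+1\le(t+1)^2$ points $0,x_1,\ldots,x_N$. This gives a linear map $S:X\to F$, where $F\subseteq X$ and $\dim F\le2K\log(t+1)$. Choose $R:F\to\ell_2$ attaining $c_2(F)$. Then
\[
\|x_i\|\le\|RSx_i\|_2\le D\,\Delta\bigl(2K\log(t+1)\bigr)\|x_i\|\qquad\text{for } i=1,\ldots,N.
\]
Since $x\mapsto\|RSx\|_2^2$ is a quadratic form on $E$, Lemma~\ref{lem:helly} yields
\begin{equation}\label{eq:recursion}
\Delta(t)\le D\,\Delta\bigl(2K\log(t+1)\bigr)\qquad\text{for all } t\ge1.
\end{equation}

To iterate this, fix $M=M(K)\ge1$ with $2K(1+\log(M+1))\le M$. For $s\ge1$ we have
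\[
2K\log(Me^s+1)\le2K\bigl(s+\log(M+1)\bigr)\le Ms,
\]
so~\eqref{eq:recursion} gives $\Delta(Ma_{i+1})\le D\,\Delta(Ma_i)$ for every $i\ge1$. With $j=\log^*k$ we conclude that
\[
\Delta(k)\le\Delta(Ma_{j+1})\le D^j\Delta(M)\le\sqrt M\,D^j.
\]
This is~\eqref{eq:main} with $C=\sqrt M$.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $X$ be the space defined by~\eqref{eq:norm}, let $e_1,e_2,\ldots$ be the unit vectors, and let $F_n$ be the span of $e_1,\ldots,e_n$. The norm of $X$ is unaffected by changing signs of coordinates, each $P_A$ is a contraction, and $\|e_i\|^2=2$. If $y$ is supported on a set in $\A_1$, then $|y|_k=\|y\|_2$ for all $k\ge1$, and so
\begin{equation}\label{eq:euclid}
\|y\|_2\le\|y\|\le\sqrt2\,\|y\|_2.
\end{equation}

We first check that $X$ satisfies the J-L lemma. The case $n=1$ is trivial, so take $x_1,\ldots,x_n\in X$ with $n\ge2$, and let $U$ be the set of their differences. Choose an integer $m=O(\log n)$ with $2^m\ge n^2$ and $m\ge C_0\log(n^2)$. Split each $x\in X$ as $x=x'+x''$, where $x'=P_{[1,m)}x$ and $x''=P_{[m,\infty)}x$.

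For each $k\ge0$ and $u\in U$, pick a set $A_{k,u}\in\A_k$, contained in $[m,\infty)$, with $\|P_{A_{k,u}}u''\|_2^2\ge\frac12|u''|_k^2$. Since $|U|\le2^m$, the set $B_k=\bigcup_{u\in U}A_{k,u}$ belongs to $\A_{k+1}$. Define a linear map from $X$ to the Hilbert space $H=(\ell_2\oplus\ell_2\oplus\cdots)_2$ by
\[
Wx=\bigl(2^{-k/2}P_{B_k}x\bigr)_{k\ge0}.
\]
For every $x\in X$ we have $\|Wx\|_H^2\le\sum_{k\ge0}2^{-k}|x|_{k+1}^2\le2\|x\|^2$. For $u\in U$, the inclusions $A_{k,u}\subseteq B_k$ give $\|Wu''\|_H^2\ge\frac12\|u''\|^2$.

Let $J:H\to\ell_2^m$ satisfy~\eqref{eq:JL} for the vectors $Wu''$, $u\in U$. Identify $\ell_2^m$ with the sequences supported on $\{m,\ldots,2m-1\}$. This set belongs to $\A_1$, so~\eqref{eq:euclid} applies, and
\[
\tfrac1{\sqrt2}\|u''\|\le\|JWu''\|\le4\|u''\|\qquad\text{for all } u\in U.
\]
Finally, define $S:X\to F_{2m-1}$ by $Sx=x'+JWx''$. The two summands have disjoint supports, so each has norm at most $\|Sx\|$. Hence for $u\in U$,
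\[
\|u\|\le\|u'\|+\sqrt2\,\|JWu''\|\le3\|Su\|
\qquad\text{and}\qquad
\|Su\|\le\|u'\|+4\|u''\|\le5\|u\|.
\]
The map $3S$ shows that $X$ satisfies the J-L lemma with $D=15$ and a universal constant $K$.

\medskip

We turn to~\eqref{eq:lower}. For $n\in\N$ put $g_0(n)=n+1$ and $g_{k+1}(n)=g_k^{(n)}(n)$, where the superscript denotes iteration. Thus $g_1(n)=2n$ and $g_2(n)=n2^n$. By induction, $g_k(n)>n$, and $g_k(n)$ is nondecreasing in both $k$ and $n$. The inverse Ackermann function $\alpha(n)$ is the largest $k\ge1$ with $g_k(k)<n$, and is $0$ if there is no such $k$.

\begin{lem}\label{lem:measure}
For all integers $k\ge0$ and $m\ge2$ there is a probability measure $\mu$ on the integers in $[m,g_{2k+2}(m))$ such that $\mu(A)\le2^{-m}$ for every $A\in\A_k$.
\end{lem}

\begin{proof}
For $k=0$, take the uniform measure on $[m,m+2^m)$, noting that $m+2^m\le g_2(m)$.

Assume the assertion for $k$ and all $m\ge2$. Given $m\ge2$, put $t=2^{m+1}$, $m_1=m$ and $m_{j+1}=g_{2k+2}(m_j)$. For $j=1,\ldots,t$, let $\mu_j$ be a probability measure on $[m_j,m_{j+1})$ that gives mass at most $2^{-m_j}$ to each member of $\A_k$. Set $\mu=\frac1t\sum_{j=1}^t\mu_j$.

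Let $A\in\A_{k+1}$ be a union of $2^p$ members of $\A_k$, all contained in $[p,\infty)$. If $m_{j+1}\le p$, then $\mu_j(A)=0$. At most one $j$ satisfies $m_j\le p<m_{j+1}$. For the remaining $j$ we have $m_j>p$ and $\mu_j(A)\le2^{p-m_j}$. Since the $m_j$ are distinct integers,
\[
\mu(A)\le\frac1t\Bigl(1+\sum_{j:\,m_j>p}2^{p-m_j}\Bigr)\le\frac2t=2^{-m}.
\]
The measure $\mu$ is supported on $[m,m_{t+1})$. As $2\le m\le t\le g_2(m)\le g_{2k+3}(m)$, we get
\[
m_{t+1}=g_{2k+2}^{(t)}(m)\le g_{2k+3}(t)\le g_{2k+3}^{(2)}(m)\le g_{2k+4}(m).\qedhere
\]
\end{proof}

Let $\mu$ be any probability measure on $\{1,\ldots,n\}$, and let $R:F_n\to\ell_2$ attain $c_2(F_n)$. Averaging over independent uniform signs $\e_i$, we find that
\begin{equation}\label{eq:signs}
2\le\sum_{i=1}^n\mu(i)\|Re_i\|_2^2
=\E\Bigl\|R\sum_{i=1}^n\e_i\sqrt{\mu(i)}\,e_i\Bigr\|_2^2
\le c_2(F_n)^2\sum_{l=0}^\infty2^{-l}\max_{A\in\A_l}\mu(A).
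\end{equation}
Suppose that $\alpha=\alpha(n)\ge6$, and put $k=\lfloor\alpha/2\rfloor-1\ge2$. Then $g_{2k+2}(k)\le g_\alpha(\alpha)<n$, so we may take for $\mu$ the measure of Lemma~\ref{lem:measure} with $m=k$. The last sum in~\eqref{eq:signs} is at most
\[
2^{-k}\sum_{l\le k}2^{-l}+\sum_{l>k}2^{-l}\le3\cdot2^{-k}.
\]
Therefore $c_2(F_n)\ge2^{(k-1)/2}\ge2^{(\alpha-5)/4}\ge2^{\alpha/25}$.

If $1\le\alpha\le5$, then $n\ge2$, and we take $\mu$ uniform on $\{1,2\}$. The same sum is now at most $3/2$, so $c_2(F_n)\ge\sqrt{4/3}\ge2^{1/5}\ge2^{\alpha/25}$. For $\alpha=0$ there is nothing to prove.\qed

\section{Remarks and open problems}\label{sec:open}

\begin{enumerate}
\item Suppose that the bound $K\log n$ on the target dimension is replaced by an arbitrary nondecreasing function $d(n)$. The argument of Section~\ref{sec:upper} then gives
\[
\Delta(k)\le D\,\Delta\bigl(d(k(k+1)/2+2)\bigr)\qquad\text{for all } k\in\N.
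\]
If $d(n)=O(n^\gamma)$ with $\gamma<1/2$, fix $\theta\in(2\gamma,1)$. Then $\Delta(k)\le D\,\Delta(k^\theta)$ for large $k$, and $O(\log\log k)$ iterations give $\Delta(k)\le(\log k)^{O(1)}$. As explained in~\cite[Section 4]{JN10}, the squared recursion does not handle polynomial target dimension without a type $2$ or cotype $2$ assumption.

\item Theorem~\ref{thm:upper} also holds for complex spaces and complex linear maps. One runs the proof of Lemma~\ref{lem:helly} in the real vector space of Hermitian forms, with $N=k^2+1$.

\item Section~\ref{sec:lower} proves the existence statement of~\cite[Theorem 1.2]{JN10} in full. It does not reprove the additional fact, shown in~\cite{JN10}, that the $2$-convexified Tsirelson space is itself an example.

\item Johnson and Naor asked how fast $\Delta(n)$ can grow in a space that satisfies the J-L lemma. Theorem~\ref{thm:upper} shows that their doubly exponential estimate is not sharp. We do not know where the answer lies between $2^{\Omega(\alpha(n))}$ and $2^{O(\log^*n)}$.
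\end{enumerate}

\end{document}
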